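# Location and Depth of Resonant Activation for Smooth Fluctuating Barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an overdamped particle whose potential flips at rate $\gamma$ between two generic smooth barriers with overlapping uphill regions. For weak noise intensity $D$ we determine, with proofs, the position and depth of the global minimum of the average escape time. The answer depends on the number $n$ of points where the two forces cross. For $n\ge1$ the minimum lies at $\gamma\sim n/\theta$, where $\theta$ is an explicit multiple of $\ln(1/D)$, and its line shape depends only on $n$. Escape is then exponentially faster than over either static barrier, and the kinetic approximation already fails at exponentially small flipping rates. For $n=0$ the minimum lies above the kinetic value, by an amount that we compute. We also obtain the escape time distribution in its exponential and non-exponential regimes.

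---

Noise-induced escape from a potential well has been studied ever since Kramers [1,2]. If the barrier switches at random between two shapes, the average escape time can be smallest at an intermediate switching rate. This effect, resonant activation, was found by Doering and Gadoua [3]. Mantegna and Spagnolo [4] measured it in a tunnel diode, and saw the escape time distribution change from a double exponential to a single one.

The standard description is the kinetic approximation [5–7], in which each shape contributes its own Kramers rate. It is commonly used whenever the switching is slow compared with the duration of an escape attempt [8,9], but it has no minimum. Boguñá *et al.* [10] located the minimum for a triangular barrier. For general potentials, Reimann and Elston [11] derived a rate formula by a formal weak-noise expansion, and Iwaniszewski [9] proposed an interpolation between regimes. The exponent $V$ used below is the slow-switching limit of the quasipotential of Ref. [11]. For weak Gaussian barrier fluctuations, Reimann [8] showed that a change of shape alone can lower the Arrhenius factor. That mechanism underlies our case $n\ge1$.

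We address two questions for smooth barriers with fluctuations of fixed size. (i) Where is the minimum, and how deep is it? (ii) When does the kinetic approximation give the correct escape time distribution? We answer both through one formula, valid from the static limit through the resonance, together with a bound that excludes all faster rates. To our knowledge the formula, its switching polynomial and the resulting laws for the minimum are new.

The system is
$$\dot x=-m_\sigma U_\sigma'(x)+\sqrt{2m_\sigma D}\,\zeta(t).\tag{1}$$
Here $\zeta$ is unit white noise and $\sigma(t)=\pm$ is an independent stationary Markov process with flipping rate $\gamma$. The constants $m_\pm>0$ allow the two states to have different time scales. The point $0$ is reflecting, and the escape time $T$ is the first passage time to $\ell>0$. We write $i$ for either state, $j$ for the other, and $f_i=U_i'$.

Each $U_i$ is of class $C^3$ on $[0,\ell]$. Its only critical points are a nondegenerate minimum $a_i$ and a nondegenerate maximum $b_i$, with $0<a_i<b_i<\ell$. The uphill regions overlap, meaning that $a=\max a_i$ is less than $b=\min b_i$. We make the generic assumptions that $a_+\ne a_-$, that $b_+\neq b_-$, and that $f_+-f_-$ has only simple zeros in $[a,b]$. These zeros $z_1<\dots<z_n$ are the *crossings*, and $n=0$ is allowed. We label the states so that $a_-=a$. The particle starts at any $x_0\le a$.

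Without switching, the Kramers rates are
$$\mu_i=\frac{m_i}{2\pi}\sqrt{U_i''(a_i)|U_i''(b_i)|}\;e^{-[U_i(b_i)-U_i(a_i)]/D}.\tag{2}$$
Let $\bar\mu=(\mu_++\mu_-)/2$. The kinetic approximation kills the process $\sigma(t)$ at rate $\mu_\sigma$. Its survival probability is determined by
$$\int_0^\infty e^{-st}S_{\rm kin}(t)\,dt=\frac{s+\bar\mu+2\gamma}{(s+\mu_+)(s+\mu_-)+2\gamma(s+\bar\mu)}.\tag{3}$$
The value at $s=0$ is the kinetic average $T_{\rm kin}$, which satisfies $T_{\rm kin}\ge1/\bar\mu$.

To state the results, put $f=\min(f_+,f_-)$, $\Lambda=\ln(1/D)$, and
$$V=\int_a^bf\,dx,\qquad \theta=\Big(\frac1{\omega_a}+\frac1{\omega_b}\Big)\Lambda .\tag{4}$$
Here $\omega_a=m_-U_-''(a)$, and $\omega_b=m_i|U_i''(b)|$ for the state with $b_i=b$.

A *route* starts in a state $i_0$ at $a_{i_0}$, moves to the right, and ends in a state $i_1$ at $b_{i_1}$. It may switch only at a crossing, and only into the state whose slope is smaller just beyond that crossing. Its barrier $W$ is the integral of $f_{\sigma(x)}$ along it. Define
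$$K(\gamma)=\sum_{\rm routes}\frac{m_{i_0}}{4\pi}\sqrt{U_{i_0}''(a_{i_0})|U_{i_1}''(b_{i_1})|}\;e^{-W/D}\prod_{\text{switches }z_l}\gamma t_l ,\tag{5}$$
$$t_l=\frac{1}{m_if(z_l)}\sqrt{\frac{2\pi D}{|f_+'(z_l)-f_-'(z_l)|}},\tag{6}$$
where $i$ in Eq. (6) is the state left at $z_l$. The function $K$ is a polynomial of degree $n$ with $K(0)=\bar\mu$. The *envelope route* always follows the smaller slope. It has $W=V$, and every other route has $W>V$. For $n\ge1$ it gives the leading coefficient $K_n\propto D^{n/2}e^{-V/D}$.

We prove four statements. The symbol $\sim$ means that the ratio tends to one, and $\gamma_*$ is any minimizer of $\langle T\rangle$ over $0\le\gamma<\infty$.

(I) *As $D\to0$ and $\gamma\to0$, with no relation imposed between them,*
$$\langle T\rangle\sim \frac{T_{\rm kin}}{A},\qquad A=e^{-\gamma\theta}\,\frac{K(\gamma)}{K(0)}.\tag{7}$$

(II) *If $n\ge1$, then as $D\to0$*
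$$\gamma_*\sim\frac n\theta,\qquad \langle T\rangle_{\min}\sim\frac1{K_n}\Big(\frac{e\theta}{n}\Big)^n,\tag{8}$$
*and for every fixed $u>0$*
$$\frac{\langle T\rangle_{\gamma=u\gamma_*}}{\langle T\rangle_{\min}}\to u^{-n}e^{n(u-1)}.\tag{9}$$

(III) *If $n=0$, and $\langle T_\pm\rangle$ are the exact static escape times, then as $D\to0$*
$$\gamma_*\sim\frac12\sqrt{\frac{\mu_-}{\theta}},\qquad \langle T\rangle_{\min}=\frac{2\big[1+(1+o(1))\sqrt{\mu_-\theta}\,\big]}{\langle T_+\rangle^{-1}+\langle T_-\rangle^{-1}}.\tag{10}$$

(IV) *In the limit of statement* (I),
$$\sup_{t\ge0}\big|{\rm Prob}(T>t)-S_{\rm kin}(At)\big|\to0,\tag{11}$$
$$\frac{\langle T^2\rangle-\langle T\rangle^2}{\langle T\rangle^2}=1+2\Big(\frac{\mu_--\mu_+}{\mu_++\mu_-+4\gamma}\Big)^2+o(1).\tag{12}$$

Thus the kinetic approximation is correct precisely when $A\to1$. For $n=0$ this is the usual condition $\gamma\theta\to0$. For $n\ge1$ it requires $\gamma$ to be exponentially small. More precisely, let $V_p$ be the least barrier among routes with $p$ switches. At $\gamma=e^{-g/D}$ with $g>0$, Eq. (7) gives $D\ln A\to V_0-\min_p(V_p+pg)$. In a log-log plot, the kinetic plateau is therefore followed by a further descent made of segments of integer slope.

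A simple example is the rigidly displaced potential $U_\pm(x)=U(x\pm\Delta)$ on $[-3,3]$, with $U=x-x^3/3$, $0<\Delta<1$ and $m_\pm=1$. The kinetic approximation predicts $\pi e^{4/(3D)}$ for every $\gamma$. In fact $n=1$, so $\gamma_*\sim1/\Lambda$ and
$$\langle T\rangle_{\min}\sim e\Lambda(1-\Delta^2)\sqrt{8\pi\Delta/D}\;\exp\big[(\tfrac43-2\Delta+\tfrac23\Delta^3)/D\big].$$

The tunnel diode circuit of Ref. [4] belongs to the other class. With white noise it has the form (1), with $m_i=\tau_i^{-2}$ and $f_i=\tau_i[R_iI(x)+x-V_B]$. Here $R_+>R_-$ are the resistances, $\tau_i\propto R_i$ the time constants, $V_B$ the bias and $I>0$ the diode current. Wherever $f_-\ge0$ we have $f_+>f_-$, so $n=0$. The measured minimum was about 10% below $2/(\langle T_+\rangle^{-1}+\langle T_-\rangle^{-1})$, and one suggested cause was the change of shape and time constant between the states. Under our hypotheses, Eq. (10) excludes that cause at weak noise, because the correction is positive. The square-root dependence of $\gamma_*$ on $\mu_-$ agrees with the triangular case [10].

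We now prove the statements. We construct a rate $k$ from two stationary densities, evaluate it by transfer matrices, and then connect it with $T$. Positive constants $c,C$ do not depend on $D$ or $\gamma$, and $\delta>0$ is a small fixed length. The letter $E$ denotes a bound of the form $\exp(C\Lambda^3)$, which may change from line to line. In particular, $Ee^{-c/D}\to0$. We set $F=0$ on $[0,a]$ and $F(x)=\int_a^xf$ on $[a,b]$. The generator is
$$(\mathcal Lv)_i=L_iv_i+\gamma(v_j-v_i),\qquad L_i=m_i(D\partial_x^2-f_i\partial_x).$$
Until fast switching is treated, we assume $0<\gamma\le\Lambda^2$. The case $\gamma=0$ follows by continuity.

One elementary estimate is used repeatedly. Since the zeros of $f_i$ are simple, $|U_i(w)-U_i(x)|\ge c|w-x|(|f_i(x)|+|w-x|)$ on any interval where $U_i$ is monotone. For $x,x'$ in such an interval,
$$\frac1D\Big|\int_x^{x'}e^{-|U_i(w)-U_i(x)|/D}dw\Big|\le\frac{C}{|f_i(x)|+\sqrt D}.\tag{13}$$
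The right side has integral $O(\Lambda)$.

The first step concerns the well. Place a second reflecting wall at a fixed $y\in(a,b]$. Let $\rho_i$ be the stationary densities and $g_i\propto e^{-U_i/D}$ the Gibbs densities, each normalized to one on $[0,y]$. Put $\eta_i=m_i\rho_i$. The currents $J_i=-f_i\eta_i-D\eta_i'$ vanish at both walls and obey $J_i'=\gamma(\rho_j-\rho_i)$. Hence $J_+=-J_-$ and $|J_i|\le\gamma$. We obtain
$$\rho_i=[1+O(\gamma\Lambda)]\,g_i+O\Big(\frac{\gamma}{|f_i|+\sqrt D}\Big),\qquad \rho_i\le Ee^{-F/D}.\tag{14}$$
The first relation follows by integrating $(e^{U_i/D}\eta_i)'=-e^{U_i/D}J_i/D$ from $a_i$, using Eq. (13), and normalizing. The second follows from the first and from $D(\eta_++\eta_-)'\le-f(\eta_++\eta_-)$ on $[a,y]$.

On $[a,y]$ the stationary equations reduce exactly to first order. Let $r_i$ solve the Riccati equations $Dr_i'=f_ir_i+Dr_i(r_++r_-)-\gamma/m_i$ with $r_i(y)=0$. Equivalently,
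$$r_i(x)=\frac{\gamma}{m_iD}\int_x^y\exp\Big[-\int_x^w\Big(\frac{f_i}D+r_++r_-\Big)\Big]dw .\tag{15}$$
Thus $0\le r_i\le C\gamma/(f_i+\sqrt D)$, and the solution exists on all of $[a,y]$. Differentiation shows that $Z=J_+-D(r_+\eta_+-r_-\eta_-)$ satisfies $Z'=(r_++r_-)Z$. Since $Z(y)=0$, it vanishes identically, and
$$\eta_i'=-(f_i/D+r_i)\eta_i+r_j\eta_j .\tag{16}$$

Laplace's method in Eq. (15) gives $r_i\sim\gamma/(m_if_i)$ on compact subsets of $(a,y)$. Near $a$, put $\xi=|x-a|+\sqrt D$, and let $r^0$ be Eq. (15) for $i=-$ with $r_++r_-$ omitted. Under the weight defining $r^0$, the mean of $w-x$ is $O(D/\xi)$, so the mean of $\int_x^w(r_++r_-)$ is $O(\gamma D/\xi^2)$. Also $r^0=\gamma[1+O(D/\xi^2)]/(m_-f_-)$ for $x-a\ge\sqrt D$. Therefore, on $[a,a+\delta]$,
$$r_-=r^0\Big[1+O\Big(\frac{\gamma D}{\xi^2}\Big)\Big]=\frac{\gamma}{\omega_a\xi}+O\Big(\gamma+(\gamma+\gamma^2)\frac{\sqrt D}{\xi^2}\Big).\tag{17}$$

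We also need $\rho_-(a)$ when $\gamma$ is small but $\gamma\Lambda$ need not be. Let $\psi$ solve $L_-\psi=\gamma\psi$ on each side of $a$, with $\psi(a)=1$ and $\psi'(0)=\psi'(y)=0$. Put $q=|\psi'|/\psi$. Testing the stationary equation for $\rho_-$ against $\psi$ gives
$$m_-D\rho_-(a)\,[q(a-0)+q(a+0)]=\gamma\int_0^y\psi\rho_+\,dx .$$
To the right of $a$, $q$ satisfies Eq. (15) for $i=-$ with $r_++r_-$ replaced by $q$. To the left it satisfies the mirror equation. Hence Eq. (17) holds for $q$ on both sides, and the bracket equals $\gamma[1+O(\gamma)]/[m_-Dg_-(a)]$.

Integrating $q$ shows that $D^{-\gamma/(2\omega_a)}\psi$ equals $\xi^{-\gamma/\omega_a}e^{O(\gamma)}$ on $[0,a+\delta]$ and $e^{O(\gamma\Lambda)}$ beyond. By Eq. (14), $\rho_+$ is bounded for $|x-a|\le\delta$ and exponentially small beyond $a+\delta$. For small $\gamma$ we have $\int|\xi^{-\gamma/\omega_a}-1|\,dx=O(\gamma)$. Since $\int\rho_+=1$, we conclude that
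$$\rho_-(a)=g_-(a)\,D^{\gamma/(2\omega_a)}\,[1+O(\gamma)].\tag{18}$$

The second step treats the barrier top through the duality between reflection and absorption [12]. Let $\tilde\rho_i$ be the stationary densities for the potentials $-U_i$ on $[a,\ell]$, with reflecting ends, each normalized to one. This is the mirror image of the first step with $y=b$, and we mark its quantities by tildes. In particular, $\tilde\rho_i\le Ee^{-(V-F)/D}$ on $[a,b]$. Integrating the stationary equations once shows that $h_i(x)=\int_a^x\tilde\rho_i$ satisfies
$$\mathcal Lh=0,\qquad h_i(a)=0,\qquad h_i(\ell)=1.$$
For the well we now fix $y<b$ to the right of all crossings, with $F(y)>3V/4$. Define
$$\kappa_i=D\eta_i(y)\tilde\rho_i(y),\qquad k=\tfrac12(\kappa_++\kappa_-)\le Ee^{-V/D}.\tag{19}$$

The mirror form of Eq. (16) is $\tilde\rho_i'=(f_i/D+\tilde r_i)\tilde\rho_i-(m_j/m_i)\tilde r_j\tilde\rho_j$. We continue $\eta$ from $y$ to $b$ by the adjoint of this system, which keeps $\sum_i\eta_i\tilde\rho_i$ constant. On $[a,b]$ we then have
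$$\eta_i'=-(f_i/D+d_i)\eta_i+p_j\eta_j,\qquad k=\frac D2\sum_i\eta_i(b)\tilde\rho_i(b).\tag{20}$$
Here $d_i=p_i=r_i$ up to $y$, while $d_i=\tilde r_i$ and $p_j=m_i\tilde r_i/m_j$ beyond $y$. All these coefficients lie between $0$ and $C\gamma/(f+\sqrt D)$.

The third step evaluates $k$. Set $z_0=a$ and $z_{n+1}=b$, and consider one interval $[z_l,z_{l+1}]$. Call the state with the smaller slope *low* and the other *high*. After the factor $\exp[-\int(f/D+d_{\rm lo})]$ is removed, a stay in the high state from $x$ to $w$ has weight
$$G(x,w)=\exp\Big[-\int_x^w\Big(\frac{|f_+-f_-|}{D}+d_{\rm hi}-d_{\rm lo}\Big)\Big]\le2\exp\Big[-\int_x^w\frac{|f_+-f_-|}{2D}\Big].$$
The inequality holds because $d_{\rm lo}$ exceeds $|f_+-f_-|/(2D)$ only within $O(\gamma D)$ of a crossing, where it is $O(\gamma)$. It follows that $G\le2e^{-c(w-x)^2/D}$ always. If $x$ or $w$ is within $\delta$ of $a$ or $b$, then $G\le2e^{-c(w-x)/D}$. Consequently $\int G(x,w)p_{\rm hi}(w)\,dw$ and $\int p_{\rm lo}(x)G(x,w)\,dx$ are uniformly $O(\gamma\sqrt D)$.

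Expand the propagator of Eq. (20) in powers of $p$. All terms are nonnegative. A complete visit to the high state, integrated over its two endpoints, has weight $O(\gamma^2\Lambda\sqrt D)$. The low-to-low amplitude between any two points therefore lies between $1$ and $\exp(C\gamma^2\Lambda\sqrt D)=1+o(1)$.

Only an initial and a final stay in the high state remain to be counted. Put
$$\alpha=\int p_{\rm lo}(x)G(x,z_{l+1})\,dx,\qquad\beta=\int G(z_l,x)p_{\rm hi}(x)\,dx,\qquad\epsilon=G(z_l,z_{l+1}).$$
The high-to-high amplitude is
$$\epsilon+[1+o(1)]\iint_{x<w}G(z_l,x)\,p_{\rm hi}(x)\,p_{\rm lo}(w)\,G(w,z_{l+1})\,dx\,dw .$$
For $x>w$ we have $G(z_l,x)G(w,z_{l+1})=\epsilon\,G(w,x)$, so the double integral equals $\alpha\beta-o(\epsilon)$. In the basis (low, high), the propagator is thus
$$\begin{pmatrix}1&\beta\\ \alpha&\epsilon+\alpha\beta\end{pmatrix}=\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix}\begin{pmatrix}1&0\\0&\epsilon\end{pmatrix}\begin{pmatrix}1&\beta\\0&1\end{pmatrix},\tag{21}$$
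up to a factor $1+o(1)$ in each entry. This accuracy is uniform however small $\gamma$ is, and it survives multiplication because the entries are nonnegative.

At a crossing $z_l$ the labels low and high are exchanged. The two adjacent triangular factors then describe the same change of state, and their weights add. By Laplace's method, each weight is asymptotic to the half-Gaussian integral $\gamma t_l/2$. The two outermost triangular factors add to the low component of $\eta(a)$, and of $\tilde\rho(b)$, a multiple $O(\gamma\sqrt D)$ of the high component. For $\gamma\to0$ this is negligible by Eqs. (14) and (18). Multiplying the matrices gives
$$k\sim\frac D2\sum_{\rm routes}m_{i_0}\rho_{i_0}(a)\,\tilde\rho_{i_1}(b)\,\exp\Big[-\int_a^b\Big(\frac{f_\sigma}{D}+d_\sigma\Big)\Big]\prod_{\rm switches}\gamma t_l .\tag{22}$$

Suppose first that $D<\gamma\to0$. Every route except the envelope route is then exponentially negligible, both in Eq. (22) and in Eq. (5). Along the envelope route, Eq. (17) and its mirror give $\int d_\sigma=\gamma\theta/2+O(\gamma)$. Equation (18) and its mirror supply a second factor $e^{-\gamma\theta/2}$.

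Suppose instead that $\gamma\le D$. Then $\int d_\sigma\to0$ and $\gamma\theta\to0$. The end densities are asymptotic to their Gibbs values, except for the additive term $O(\gamma)$ in $\rho_+(a)$ and its mirror at $b$. This term is negligible. For $n=0$ the whole route in state $+$ is exponentially subdominant. For $n\ge1$, compare a route starting in $+$ with the route that starts in $-$, switches at $z_1$, and then coincides with it. The latter has $\rho_-(a)\gamma t_1\ge c\gamma$ and a strictly smaller value of $\int_a^bf_\sigma$. The same comparison applies at $b$.

In both cases, inserting the Gaussian normalizations of $g_i$ and $\tilde g_i$ yields
$$k\sim e^{-\gamma\theta}K(\gamma)=A\bar\mu\qquad(\gamma\to0).\tag{23}$$

Now fix $\gamma_0>0$ and let $\gamma_0\le\gamma\le\Lambda^2$. Equation (22) remains an upper bound if the end densities are replaced by $C\Lambda^3/\sqrt D$, by Eq. (14). Integrating Eq. (17) over $[a+D^{1/4},a+\delta]$ gives $\int d_\sigma\ge\gamma\Lambda/(5\omega_a)$ on the envelope route. Hence, with $c$ depending on $\gamma_0$,
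$$k\le D^{n/2+c}e^{-V/D}\qquad(\gamma_0\le\gamma\le\Lambda^2).\tag{24}$$

Two refinements hold when $\gamma\Lambda\to0$. Let $\kappa_i^0=Dm_ig_i(y)\tilde g_i(y)\sim\mu_i$, and let $k^0$ be the average of $\kappa_\pm^0$. Integrating Eq. (16) and its mirror with the bounds (14) gives
$$\kappa_i=\kappa_i^0[1+O(\gamma\Lambda)]+O(\gamma Ee^{-V/D}).\tag{25}$$
If also $n=0$, expand Eq. (20) directly in powers of $p$. The term of $2k$ that stays in state $-$ is $\kappa_-^0e^{-\gamma\theta+O(\gamma)}$, by Eqs. (17) and (18). The term that stays in $+$ is $\kappa_+^0+O(\gamma e^{-(V+c)/D})$. Terms with one switch begin or end in $+$, where the end density is $O(1)$, and contribute $O(\gamma\Lambda\sqrt D\,\mu_-)$. The remaining terms contribute $O(\gamma^2\Lambda^2\mu_-)$. Thus
$$k=k^0[1-(1+o(1))\gamma\theta]\qquad(n=0,\ \gamma\Lambda\to0).\tag{26}$$

The fourth step connects $k$ with the escape time. For $s\ge0$, let $v_i(x)=\langle\int_0^Te^{-st}dt\rangle$ for a start at $(x,i)$. Then $\mathcal Lv=sv-1\in[-1,0]$, with $v_i'(0)=v_i(\ell)=0$.

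We begin with rough bounds on hitting times. Frozen in state $i$, the particle reaches $a_i$ or $\ell$ from any point in mean time $O(\Lambda)$. To see this, solve $L_i\varphi=-1$ with $\varphi'(0)=0$ to the left of $a_i$, and with $\varphi'(b_i)=0$ to the right. By Eq. (13), $\varphi$ varies by $O(\Lambda)$, and Dynkin's formula gives the claim. The switching process therefore reaches $a_i$ or $\ell$ within a time $C\Lambda$, without flipping, with probability at least $\frac12e^{-C\gamma\Lambda}\ge1/E$. By repeated attempts, the mean exit time from $(a,\ell)$ is at most $E$. Likewise, the mean time to reach $(a,-)$ or escape is at most $E/\gamma$.

The last bound also holds for $(a,+)$. It suffices to show that a particle starting at $(a,-)$ has, with probability at least $c$, escaped or moved to the right of $a$ at the moment of the next flip. The drift in state $-$ is at least $c(a-x)$ for $x<a$, and at least $-C(x-a)$ for $x>a$. The particle thus dominates the diffusion on the line with this piecewise linear drift. In units of $\sqrt D$, that diffusion does not depend on $D$. Its probability of lying to the right of $a$ is continuous and positive in time, with positive limits at $0$ and $\infty$. This gives the required lower bound.

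By the strong Markov property, $v_i(x)\le\min_\pm v_\pm(a)+E/\gamma$. For $x\le a$ we also have $v_i(x)\ge\min_\pm v_\pm(a)$, because the particle must pass $a$ and $sv\le1$. Hence
$$\gamma|v_+-v_-|\le E\quad\text{on }[0,a].\tag{27}$$

On $[a,\ell]$, the remainder $u_i=v_i-v_i(a)(1-h_i)$ vanishes at both ends and satisfies
$$(\mathcal Lu)_i=sv_i-1-\gamma[v_j(a)-v_i(a)](1-h_j)=O(E).$$
The exit time bound gives $u_i=O(E)$, and so $L_iu_i=O(E)$. Every interval of length $D$ contains a point where $u_i'=O(E)$, and Gronwall's inequality extends this bound over the interval. Thus
$$v_i'=-v_i(a)\tilde\rho_i+O(E)\quad\text{on }[a,\ell].\tag{28}$$
On $[0,a]$, Eq. (27) gives $L_iv_i=O(E)$. Integrate this equation for $v_i'$ from $0$ towards $a_i$, and from $a$ towards $a_i$. Both directions are downhill, so $|v_i'|\le E+|v_i'(a)|$. Together with Eq. (28), this yields
$$|v_i(x)-v_i(a)|\le E\big[1+e^{-(V-F(x))/D}\,v_i(a)\big]\quad\text{on }[0,y].\tag{29}$$

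Testing $\mathcal Lv=sv-1$ against $\rho_i$ on $[0,y]$ gives the exact identity
$$-D\eta_i(y)v_i'(y)=1-s\int\rho_iv_i+\gamma\int(\rho_iv_j-\rho_jv_i).$$
Insert Eqs. (14), (28) and (29), and from now on write $v_i$ for $v_i(a)$. The result is
$$(\kappa_i+s+\gamma)v_i-\gamma v_j=1+O(Ee^{-3V/(4D)})+O\big((s+\gamma)E[1+e^{-V/D}(v_++v_-)]\big).\tag{30}$$
When the two exact identities are added, their terms in $\gamma$ cancel. Since $sv_i\le1$,
$$\sum_i(\kappa_i+s)v_i=2+O(Ee^{-3V/(4D)}+sE).\tag{31}$$

Put $s_0=e^{-V/(2D)}$, restrict to $s\le s_0$, and distinguish two cases.

If $\gamma\ge k/s_0$, Eq. (27) gives $v_+-v_-=o(1/k)$. Equation (31) then gives $v_i\sim1/(k+s)$ whenever $s/k$ is bounded. By Eq. (29), $\langle T\rangle\sim1/k$. This case includes the whole range of Eq. (24). If moreover $\gamma\to0$, Eq. (23) gives $k\ge D\bar\mu$. Then $\gamma/\bar\mu\to\infty$ and $T_{\rm kin}\sim1/\bar\mu$, so Eq. (7) follows.

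If $\gamma<k/s_0$, then $\gamma\le Es_0$ by Eq. (19). Equations (27) and (31) give $\gamma v_i\le2\gamma/k+E\le E/s_0$. All errors in Eq. (30) are therefore $o(1)$, as is the effect of the last term in Eq. (25). We are left with
$$\big([1+o(1)]\mu_i+s+\gamma\big)v_i-\gamma v_j=1+o(1).$$
Cramer's rule expresses the solution through sums and products of positive quantities, so the relative errors remain $o(1)$. Hence $(v_++v_-)/2$ is asymptotic to Eq. (3), uniformly for $s\le s_0$. Equation (25) also gives $k\sim\bar\mu$, that is, $A\to1$. Taking $s=0$ and using Eq. (29) completes the proof of (I).

The fifth step excludes fast switching, $\gamma\ge\Lambda^2$. Take a nonzero smooth function $0\le\chi\le1$ with compact support in $(a,z_1)$, where $f=f_-<f_+$. Take a smooth $0\le\chi_0\le1$ with $\chi_0(0)=0$ and $\chi_0=1$ on $[a,b]$. With $M=\Lambda^{3/2}$, define $\Phi(0)=0$ and
$$\Phi'(x)=\chi_0(x)\exp\Big[\frac{F(x)}D+\int_0^x(M\chi-1)\Big],\qquad\Psi_+=\Phi,\qquad\Psi_-=\Phi+\frac{2m_-MD}{\gamma}\chi\Phi'.$$
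On $[0,a]$ we have $\mathcal L\Psi\le C$, and $\Psi_\pm'(0)=0$. On $[a,b]$,
$$(\mathcal L\Psi)_+=\big[m_+(f-f_+)+m_+D(M\chi-1)+2m_-MD\chi\big]\Phi',$$
$$(\mathcal L\Psi)_-=m_-\big[f-f_--D(1+M\chi)\big]\Phi'+\frac{2m_-MD}{\gamma}L_-(\chi\Phi').$$
Both expressions are negative off the support of $\chi$. On the support, the first is negative because $f-f_+\le-c$. In the second, the terms of order $1/D$ in $L_-(\chi\Phi')$ cancel, leaving $O((1+M\chi)\Phi')$. It is therefore negative because $M/\gamma\to0$.

Dynkin's formula, stopped at $b$, now gives $C\langle T\rangle\ge\Phi(b)-\Phi(x_0)\ge cDe^{V/D+cM}$. The factor $e^{cM}$ exceeds every power of $1/D$. Combined with Eq. (24), this shows that for each $\gamma_0>0$ there is $c>0$ such that, for small $D$,
$$\langle T\rangle\ge D^{-n/2-c}e^{V/D}\quad\text{for all }\gamma\ge\gamma_0.\tag{32}$$

We can now locate the minimum. By (I), $\langle T\rangle=O(\Lambda^nD^{-n/2}e^{V/D})$ at $\gamma=1/\theta$. Since $\langle T\rangle$ is continuous in $\gamma$, Eq. (32) shows that minimizers exist and tend to zero. Statement (I) therefore applies to them.

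Let $n\ge1$. For $\gamma\le D$ we have $\langle T\rangle\ge[1-o(1)]/K(D)\sim D^{-n}/K_n$, which is too large for a minimum. For $D<\gamma\to0$ we have $\langle T\rangle\sim e^{\gamma\theta}/(K_n\gamma^n)$. As a function of $\gamma\theta$, this expression has its only minimum at $n$ and diverges at $0$ and $\infty$. This proves (II).

Let $n=0$. By (I), $\bar\mu\langle T\rangle\ge1-o(1)$, with asymptotic equality exactly when $\mu_-\ll\gamma\ll1/\theta$. Every minimizer lies in this range. There, Eqs. (25) and (30) with $s=0$ and $i=+$ give $\gamma(v_+-v_-)=1+o(1)+O(\gamma E)$. Equation (31) can be written as
$$k\,\frac{v_++v_-}2=1+\frac{(\kappa_--\kappa_+)(v_+-v_-)}4+o(\sqrt{\mu_-}).$$
Using Eqs. (25), (26) and (29), we obtain
$$k^0\langle T\rangle=1+[1+o(1)]\Big(\frac{\mu_-}{4\gamma}+\gamma\theta\Big).\tag{33}$$
The errors $o(\sqrt{\mu_-})$ and $O(E\mu_-)$ are absorbed because the last bracket is at least $\sqrt{\mu_-\theta}$. Letting $\gamma\downarrow0$ at fixed $D$ in Eq. (30) gives $\kappa_i^0\langle T_i\rangle=1+o(\sqrt{\mu_-})$. Minimizing Eq. (33) now proves (III).

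We next consider the distribution. In the case $\gamma\ge k/s_0$, the Laplace transforms found above show that $kT$ tends to a unit exponential variable. The same holds for the kinetic escape time multiplied by $\bar\mu$. Since $k\sim A\bar\mu$, Eq. (11) follows.

In the case $\gamma<k/s_0$, the function $1-\langle e^{-sT}\rangle$ agrees with its kinetic counterpart up to $o(1)$ for $s\le s_0$. Both functions increase with $s$ and tend to one at $s_0$, so they agree up to $o(1)$ for all $s$. Take any sequence of positive times $t_D$. Along subsequences, the two escape times divided by $t_D$ then have a common limit law on $[0,\infty]$. The kinetic generator is symmetric, so $S_{\rm kin}$ is a convex combination of two exponentials and $t|S_{\rm kin}'(t)|\le1/e$. The limit therefore has no atom at $1$, and the survival probabilities at $t_D$ differ by $o(1)$. Since $t_D$ is arbitrary and $A\to1$, Eq. (11) follows again.

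The last quantity is the standard deviation, which Ref. [4] used to measure the departure from an exponential law. At $s=0$, Eqs. (28) and (29) give $\max_{x,i}v_i(x)\le C\langle T\rangle$. Kac's moment formula then gives $\langle T^3\rangle\le C\langle T\rangle^3$, and the kinetic model obeys the same bound. Equations (7) and (11) thus imply that the normalized second moments agree up to $o(1)$. Differentiating Eq. (3) at $s=0$ gives Eq. (12) and completes the proof of (IV).

In summary, the number of force crossings decides the character of resonant activation at weak noise. Without crossings, the minimum sits on the kinetic plateau at an exponentially small rate. With $n$ crossings it occurs at $n$ flips per time $\theta$, and lies exponentially below the plateau. The normalized distribution keeps its kinetic shape in both cases, so agreement in shape does not test the kinetic time scale. The results are asymptotic, and the convergence in (II) may be only logarithmic. They assume white thermal noise and Markov switching, and do not cover the colored noise and clocked switching of the experiment [4].

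---

[1] H. A. Kramers, Physica **7**, 284 (1940).

[2] P. Hänggi, P. Talkner and M. Borkovec, Rev. Mod. Phys. **62**, 251 (1990).

[3] C. R. Doering and J. C. Gadoua, Phys. Rev. Lett. **69**, 2318 (1992).

[4] R. N. Mantegna and B. Spagnolo, Phys. Rev. Lett. **84**, 3025 (2000).

[5] C. Van den Broeck, Phys. Rev. E **47**, 4579 (1993).

[6] M. Bier and R. D. Astumian, Phys. Rev. Lett. **71**, 1649 (1993).

[7] P. Pechukas and P. Hänggi, Phys. Rev. Lett. **73**, 2772 (1994).

[8] P. Reimann, Phys. Rev. Lett. **74**, 4576 (1995); Phys. Rev. E **52**, 1579 (1995).

[9] J. Iwaniszewski, *Mean escape time over a fluctuating barrier*, arXiv:cond-mat/0303062 (2003).

[10] M. Boguñá, J. M. Porrà, J. Masoliver and K. Lindenberg, Phys. Rev. E **57**, 3990 (1998).

[11] P. Reimann and T. C. Elston, Phys. Rev. Lett. **77**, 5328 (1996).

[12] D. Siegmund, Ann. Probab. **4**, 914 (1976).
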